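\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\PP}{\mathcal P}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\To}{\Rightarrow}

\title[Bala--Carter components for the classical groups]{The singular Bala--Carter components of Springer fibers for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Springer fiber has irreducible components attached to the Bala--Carter data of its nilpotent element. For the general linear group, Fresse characterized the singular ones by two forbidden patterns. We determine the singular Bala--Carter components of all Springer fibers of all symplectic and orthogonal groups. If the nilpotent element is regular in a Levi subalgebra, the criterion is a finite list of forbidden binary words, read on the Dynkin diagram. Otherwise the component is singular, apart from two explicit families.
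\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and let $u$ be a nilpotent element of its Lie algebra $\mathfrak g$. The Springer fiber $\mathcal B_u$ is the variety of Borel subalgebras containing $u$. It is equidimensional, and its irreducible components can be singular \cite{Sp}.

Most work on these singularities concerns $GL_n$. Fresse and Melnikov found the Jordan types for which every component is smooth \cite{FM1}, and they settled the case $u^2=0$ \cite{FM2}. Recent results on smooth components can be found in \cite{Cu,KP}. The closest predecessor of this article is Fresse's theorem on the Bala--Carter components, which in type A are indexed by the orderings $\pi$ of the Jordan block sizes. Write $\pi\geq\rho$ if some subsequence of $\pi$ dominates $\rho$ term by term.

\begin{theoremA}[\cite{Fr}]
For $G=GL_n$, the Bala--Carter component attached to $\pi$ is singular if and only if $\pi\geq(1,2,2,1)$ or $\pi\geq(2,3,2)$.
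\end{theoremA}

Less is known for the other classical groups. Every Springer fiber has a smooth component \cite{FM3}. The components have been described when $u$ has two Jordan blocks \cite{ILW} and when $u$ is minimal or minimal special \cite{Ki}, where a singular example for $SO_7$ appears. Normality for $u^2=0$ is studied in \cite{PS,Ja}. We know of no earlier counterpart of Theorem A for these groups.

We extend Theorem A to all classical groups, with no hypothesis on $u$. There are two results.

1) If $u$ is regular in a Levi subalgebra, singularity is governed by forbidden words of length at most six (Theorem \ref{th1}). Unlike in type A, it can occur for a maximal Levi subalgebra.

2) For the remaining nilpotent elements, which have no analogue in type A, only two families of Bala--Carter components are smooth (Theorem \ref{th2}).

The exceptional groups are not treated here.

\section{Background and statement of main results}

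\subsection{Bala--Carter components}

Fix a Borel subgroup $B$, a maximal torus in it, and the set $\Delta$ of simple roots. For $J\subset\Delta$, let $P_J$ be the standard parabolic subgroup, with Lie algebra $\mathfrak p_J=\mathfrak l_J\oplus\mathfrak n_J$. By the Bala--Carter theorem \cite[Ch.~8]{CM}, we may conjugate $u$ so that it is distinguished in some $\mathfrak l_I$, and so that the semisimple element $h$ of an $\mathfrak{sl}_2$-triple of $\mathfrak l_I$ through $u$ is diagonal, with $\alpha(h)\in\{0,2\}$ for $\alpha\in I$. Put $I_0=\{\alpha\in I:\alpha(h)=0\}$. Let $Z$ be the identity component of the centralizer of $u$, with Lie algebra $\mathfrak z$. The \emph{Bala--Carter component} attached to these data is
\[\K=\overline{Z\cdot P_{I_0}/B}\subset\mathcal B_u .\]
We have $I_0=\emptyset$ exactly when $u$ is regular in $\mathfrak l_I$. This always holds in type A, where we recover the components of Theorem A.

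If $J\cap I=I_0$, set $\PP_u^J=\{gP_J:u\in g\cdot\mathfrak n_J\}$, with base point $F_0=P_J$.

\begin{lemma}\label{open}
The orbit $Z\cdot F_0$ is open in $\PP^J_u$. The inverse image of its closure in $G/B$ is $\K$, and $\K$ is an irreducible component of $\mathcal B_u$.
\end{lemma}

\begin{proof}
A tangent vector to $\PP_u^J$ at $F_0$ comes from some $\xi\in\mathfrak g$ with $[\xi,u]\in\mathfrak n_J$. Decompose $\xi$ along $\mathfrak n_I^-\oplus\mathfrak l_I\oplus\mathfrak n_I$. The first term commutes with $u$. The second lies in $\mathfrak p_{I_0}$, since $\ad u$ is injective on negative $h$-weights. So $\xi\in\mathfrak z+\mathfrak p_J$, and the orbit is open.

The inverse image of its closure is an irreducible subvariety of $\mathcal B_u$ containing $\K$. Since $\dim\mathfrak z\cap\mathfrak l_I=\dim\mathfrak l_{I_0}$, we have
\[\dim\K\geq\dim\mathfrak z\cap\mathfrak n_I^-+\dim P_{I_0}/B=\tfrac12(\dim\mathfrak z-\operatorname{rk}G),\]
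and the right side is $\dim\mathcal B_u$ \cite{Sp}.
\end{proof}

For the largest choice $J=I_0\cup(\Delta\setminus I)$, we write $\PP_u=\PP_u^J$ and $\Kb=\overline{Z\cdot F_0}$. Thus $\K$ is smooth if and only if $\Kb$ is, and every irreducible subvariety of $\PP_u$ meeting $Z\cdot F_0$ lies in $\Kb$.

\subsection{The classical groups}\label{classical}

Let $G=Sp(V)$ or $SO(V)$ have rank $n$, with simple roots $\alpha_1,\dots,\alpha_n$ in the usual order. The data above amount to a decomposition
\[V=\bigoplus_{i=1}^r(X^{(i)}\oplus X'^{(i)})\oplus M .\]
Here $X^{(i)},X'^{(i)}$ are dual isotropic Jordan blocks of size $\pi_i$. The Jordan type $\mu$ of $u$ on $M$ has distinct parts, even for $Sp(V)$ and odd for $SO(V)$. We denote the component by $\K(\pi;\mu)$, or by $\tB(\pi;\mu)$, $\tC(\pi;\mu)$, $\tD(\pi;\mu)$ to indicate the type. For $\tD(\pi;\emptyset)$ with $\pi_r\geq2$ there are two sets $I$, exchanged by $O(V)$. The element $u$ is regular in $\mathfrak l_I$ if and only if $\mu$ has at most one part or $\mu=(N,1)$.

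A block $X$ has a basis $x_1,x_2,\dots$ with $ux_1=0$ and $ux_j=x_{j-1}$, and its dual has a similar basis $x'_1,x'_2,\dots$. We call $X,Y$ the first two blocks $X^{(i)}$ of size at least $2$, and $e,f$ the vectors spanning the first two of size $1$. The blocks of $M$, by decreasing size, have bases $(m_j),(l_j),(k_j),\dots$. We set $M_j=\sq{m_1,\dots,m_j}$. Each basis vector $v$ pairs nontrivially with exactly one basis vector $v^*$.

We regard $\PP_u$ as a variety of isotropic partial flags. The conditions are that $u$ kills the first member, maps each further member into the preceding one, and maps the orthogonal of the last member into that member. A member of dimension $i$ is written $V_i$.

To describe $F_0$, list the bases of $X^{(1)},\dots,X^{(r)}$ in order. The first members of $F_0$ are spanned by the initial segments that do not end a block. The others are $\bigoplus X^{(i)}\oplus M_{\geq j}$, where $j$ is a positive $h$-weight of $M$ and $M_{\geq j}$ is the weight filtration. For $\tD(\pi;\emptyset)$ with $\pi_r\geq2$, the last member is enlarged by the first vector of $X'^{(r)}$ and becomes Lagrangian.

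We separate the successive members of a coordinate flag by bars. For example, $F_0=(e\,x_1|x_2m_1|m_2)$ for $\tC(1,2;4)$, and $F_0=(x_1|x_2y_1|y_2y'_1)$ for $\tD(2,3;\emptyset)$.

\subsection{Singularity criteria}

Let $\varepsilon_i=1$ if $\alpha_i\in I$ and $\varepsilon_i=0$ otherwise. The \emph{word} of $I$ is $\varepsilon_1\cdots\varepsilon_{n-1}$ in types B and C, and $\varepsilon_1\cdots\varepsilon_{n-2}$ in type D. Subwords need not be consecutive. We write $1^a$ for $a\geq0$ terms equal to $1$.

\begin{theorem}\label{th1}
Suppose that $u$ is regular in $\mathfrak l_I$. Then $\K$ is singular if and only if the word of $I$ has a subword in the third column below. Equivalently, $\K$ is smooth if and only if $\pi$ is empty or appears in the fourth column.
\end{theorem}

\begin{center}\small
\begin{tabular}{l|l|l|l}
type & $\mu$ & forbidden subwords & smooth cases\\ \hline
B, $\alpha_n\notin I$ & $(1)$ & $01$ & $(p,1^a)$\\ \hline
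B, $\alpha_n\in I$ & $(N)$, $N\geq3$ & $0010$, $0100$, $0110$, & $(p,1^a)$, $p\leq3$ or $N\leq5$;\\
 & & $110101$, $111011$ & $(p,2)$, $p\leq2$ or $N=3$\\ \hline
C, $\alpha_n\notin I$ & $\emptyset$ & $0101$, $10011$, $10111$ & $(1^a,p,1^b)$, $(p,3,1^b)$,\\
 & & & $(p,1^a,2,1^b)$\\ \hline
C, $\alpha_n\in I$ & $(N)$ & $010$, $111011$ & $(p,1^a)$, $p\leq3$ or $N\leq5$\\ \hline
D, $\varepsilon_{n-1}=\varepsilon_n=0$ & $\emptyset$ ($\pi_r=1$) & $01$ & $(p,1^a)$\\ \hline
D, $\varepsilon_{n-1}\neq\varepsilon_n$ & $\emptyset$ ($\pi_r\geq2$) & $0010$, $0100$, $0101$, & $(1^a,p)$, $(p,1^a,2)$, $(p,3)$,\\
 & & $1001$, $1011$ & $(1,p,2)$, $(p,2,2)$\\ \hline
D, $\varepsilon_{n-1}=\varepsilon_n=1$ & $(N,1)$ & $10$ & $(1^a)$
\end{tabular}
\end{center}

To pass between the last two columns, let $w(\pi)=1^{\pi_1-1}0\,1^{\pi_2-1}0\cdots0\,1^{\pi_r-1}$. The word of $I$ is $w(\pi)$ in rows 1 and 3, and $w(\pi,\lfloor N/2\rfloor)$ in rows 2, 4 and 7. In rows 5 and 6 it is $w(\pi)$ without its last letter.

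\begin{theorem}\label{th2}
Suppose that $u$ is not regular in $\mathfrak l_I$. Then $\K(\pi;\mu)$ is smooth if and only if $\pi=(1^a)$, or $G$ is orthogonal, $\pi=(2)$ and $\mu$ has two parts.
\end{theorem}

In type A, Theorem A shows that maximal Levi subalgebras give smooth components. Theorem \ref{th1} gives a different answer.

\begin{corollary}
Let $u$ be regular in $\mathfrak l_I$, with $I=\Delta\setminus\{\alpha_k\}$. In types B and C, $\K$ is singular if and only if $4\leq k\leq n-3$. In type D, it is singular if and only if $2\leq k\leq n-2$.
\end{corollary}

\subsection{Outline}

Section \ref{ind} compares components for groups of different ranks. Section \ref{sing} proves the singularity statements of both theorems, and Section \ref{smooth} proves the smoothness statements.

\section{Inductive properties}\label{ind}

The first lemma adapts the fixed point and fibration arguments of \cite{Fr,FM1}.

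\begin{lemma}\label{her}
If $\K=\K(\pi;\mu)$ is smooth, so are the following components:
\begin{itemize}
\item[(a)] the one obtained by deleting a term of $\pi$ or a part of $\mu$;
\item[(b)] $\tB(\pi_1,\dots,\pi_{r-1};1)$, if $\K=\tD(\pi;\emptyset)$ and $\pi_r=1$;
\item[(c)] the one obtained by lowering $\pi_1$ by one;
\item[(d)] if $I_0=\emptyset$, the type A component obtained by removing $\alpha_n$ from the diagram, or in type D either of $\alpha_{n-1},\alpha_n$.
\end{itemize}
The converse of {\rm(c)} holds if $\pi_1$ is the largest size of a Jordan block of $u$.
\end{lemma}

\begin{proof}
We work with the image $\K^0$ of $\K$ in $G/P_{I_0}$. For (a), let $\mathbb C^*$ act with weights $1,-1$ on the chosen pair of dual blocks, or let $\{\pm1\}$ act on the chosen block of $M$. For (b), use the reflection exchanging $X^{(r)}$ and $X'^{(r)}$. These actions fix $u$ and the base point, so they preserve $\K^0$. The fixed locus of a reductive group on a smooth variety is smooth \cite{Iv}. Its connected component through the base point is therefore irreducible, and it lies in a flag variety of the connected centralizer $G'$ of the action. By Lemma \ref{open}, it is the variety $\K^0$ for $G'$. Besides the smaller classical group, $G'$ has at most one factor. In that factor $u$ is regular, so it contributes a point.

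For (c) and (d), let $P$ be the stabilizer of the first line of $X^{(1)}$, respectively the maximal parabolic subgroup omitting the root. Over the open $Z$-orbit in its image, $\K^0\to G/P$ is a homogeneous bundle. Its fiber is the closure of the $(Z\cap P)$-orbit of the base point. This orbit is open in the fiber of $\PP_u^{I_0}$, which is the analogous variety for the Levi factor of $P$. So each irreducible component of the fiber is a copy of the smaller variety $\K^0$. This proves (c) and (d).

If $\pi_1$ is maximal, $Z$ acts on $\im u^{\pi_1-1}$ through a symplectic or special orthogonal group, and the first line is isotropic there. Its orbit is closed, so $Z\cap P$ is parabolic in $Z$ and hence connected. The bundle is then all of $\K^0$ and has irreducible fiber.
\end{proof}

Next we compare $\K=\K(1^a,p,\pi';\mu)$ with $\K'=\K(1^a,p-1,\pi';\mu)$, where $a\geq1$ and $p\geq2$. Identify $V'=x_1^\perp/\sq{x_1}$ with the span of the basis vectors other than $x_1,x'_p$. On $V'$ we have $u=u'+\psi(\cdot)x_1$, where $\psi$ is the coordinate of $x_2$.

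Let $\mathcal Y$ be the variety of pairs $(W,F')$, where $F'\in\Kb{}'$ and $W$ is an $a$-dimensional subspace of its first member. If $u'=0$, we let $W$ be any isotropic $a$-plane. Let $\mathcal Y_\psi$ be the locus $\psi(W)=0$. Taking inverse images in $x_1^\perp$ embeds $\mathcal Y_\psi$ in $\PP_u$, and the image contains $F_0$.

Call $p$ \emph{orthogonal} if it is even for $Sp(V)$ or odd for $SO(V)$, and \emph{symplectic} otherwise. This is the type of the group by which $Z$ permutes the blocks of size $p$.

\begin{lemma}\label{long}
Suppose that all blocks other than $X,X'$ have size less than $p$, and less than $p-1$ if $p$ is symplectic. If $\K'$ is smooth, so is $\K$.
\end{lemma}

\begin{proof}
Let $p$ be orthogonal. Then $Z$ fixes $\sq{x_1}$ and preserves $\mathcal Y_\psi$. As $p-1$ is symplectic, the connected centralizer $Z'$ of $u'$ is transitive on the forms on $\ker u'$ that are nonzero on $\im u'^{\,p-2}$. So $\psi$ lies in an open orbit of $(\ker u')^*$. The variety $\{(W,F',\theta):\theta(W)=0\}$ is a vector bundle over $\mathcal Y$, and $\mathcal Y_\psi$ is a general fiber of its projection to $(\ker u')^*$. Thus $\mathcal Y_\psi$ is smooth, and $\Kb$ is one of its connected components.

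Let $p$ be symplectic. Then $Z'$ fixes $\sq{x_2}$, so the first member of each $F'$, which has dimension $a+1$, contains $x_2$. Hence $\mathcal Y_\psi\cong\Kb{}'$, and $uV_{a+2}=\sq{x_1}$ on $\mathcal Y_\psi$. The orbit of $\sq{x_1}$ is a projective line, so $\Kb=Z\cdot\mathcal Y_\psi$ is a bundle over $\mathbb P^1$ with fiber $\Kb{}'$.
\end{proof}

\section{Singular Bala--Carter components}\label{sing}

\subsection{Tangent vectors}

For $F\in\Kb$, let $\ft(F)\subset\mathfrak g$ be the inverse image of the Zariski tangent space $T_F\Kb$. It contains the stabilizer $\mathfrak p_F$ of $F$. Put $\Omega(\xi,\eta)=\operatorname{tr}(u[\xi,\eta])$. For nilpotent $\varphi\in\mathfrak z$, put $F^\varphi=\lim_{s\to\infty}\exp(s\varphi)F\in\Kb$.

Part (a) below expresses the isotropy of orbital varieties \cite{Jo}. Part (c) is a form of Peterson translation \cite{CK}.

\begin{lemma}\label{tan}
{\rm(a)} If $F$ is a smooth point, $\Omega$ vanishes on $\ft(F)$.

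{\rm(b)} $\ft(F)$ is stable under the stabilizer of $F$ in $Z$, and under $\mathfrak z\cap\mathfrak p_F$.

{\rm(c)} If $\xi\in\ft(F)$ and $(\ad\varphi)^j\xi\in\ft(F)$ for all $j>k$, then $(\ad\varphi)^k\xi\in\ft(F^\varphi)$.
\end{lemma}

\begin{proof}
On the open orbit $\ft(F)=\mathfrak z+\mathfrak p_F$, which is isotropic. Since $\ft$ is a vector bundle on the smooth locus, (a) follows. Part (b) is clear. In (c), the terms with $j>k$ span an $\ad\varphi$-stable subspace of $\ft(F)$. So $\ft(\exp(s\varphi)F)$ contains them, and therefore contains $\sum_{j\leq k}s^j(\ad\varphi)^j\xi/j!$. Divide by $s^k$ and use that $\{(F,\xi):\xi\in\ft(F)\}$ is closed.
\end{proof}

We call $F$ a \emph{witness} if $\Omega$ is nonzero on $\ft(F)$.

\begin{lemma}\label{prefix}
Let $a\geq1$ and $p\geq3$. Suppose that $\K(1^a,p-1,\pi';\mu)$ has a witness whose first member has dimension $a+1$ and contains the first vector of $X$. Then so does $\K(1^a,p,\pi';\mu)$.
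\end{lemma}

\begin{proof}
Use the notation preceding Lemma \ref{long}. Where $\psi$ is nonzero on the first member of $F'$, take for $W$ its kernel there. This maps an open subset of $\Kb{}'$, containing the witness and the base point, into $\PP_u$ and hence into $\Kb$. Let $F$ be the image of the witness $F'$. Each element of $\ft(F')$ is congruent modulo $\mathfrak p_{F'}$ to an element of $\ft(F)$ supported on $V'$. On such elements the two forms $\Omega$ agree. Finally $\mathfrak p_{F'}$ is $\Omega$-orthogonal to $\ft(F')$, because $[u',\ft(F')]$ lies in the nilradical of $\mathfrak p_{F'}$.
\end{proof}

For basis vectors $v,w$, let $[v\to w]\in\mathfrak g$ send $v$ to $w$ and $w^*$ to $\pm v^*$, and kill the other basis vectors. In the orthogonal case $[v\to v^*]=0$. We ignore nonzero scalar factors, so $[v\to w]=[w^*\to v^*]$. Our witnesses come from pairs
\begin{equation}\label{pair}
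[v\to w],\ [w\to v^+]\in\ft(F),\qquad uv^+=v .
\end{equation}
In each instance their bracket is $[v\to v^+]$, so $\Omega$ is nonzero on the pair.

For distinct blocks $X,Y$ of sizes $p,q$ with $p-i<q$, let $x_i\To y_1$ be the element of $\mathfrak z$ that sends $x_{i+j}$ to $y_{1+j}$ for $j\geq0$ and acts by minus the adjoint map from the dual of $Y$ to the dual of $X$. For $Y=X'$ it exists when $p-i$ is even for $Sp(V)$ and odd for $SO(V)$.

To \emph{apply} such a $\varphi$ is to replace $F$ by $F^\varphi$. In each member of a coordinate flag, this slides the basis vectors to the ends of their $\varphi$-strings. If $\exp(s\varphi)F=\exp(s[v\to w])F\neq F$, the closure of this curve is an $SL_2$-orbit, so $[w\to v]\in\ft(F^\varphi)$. We then say that $\varphi$ \emph{creates} $[w\to v]$. Elements of $\ft(F)$ are \emph{carried} to $\ft(F^\varphi)$ by Lemma \ref{tan}(c). Those commuting with $\varphi$ are kept without comment. \emph{Brackets} with elements of $\mathfrak z\cap\mathfrak p_F$ use Lemma \ref{tan}(b).

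\subsection{Families with first term 1}

\begin{lemma}\label{s1}
For $p,q\geq2$ the components $\tB(1,p;1)$, $\tC(1,p;N)$, $\tC(1,p,q;\emptyset)$ and $\tD(1,1,p,2;\emptyset)$ are singular. So are $\tB(1,p+1;N)$ and $\tB(1,1,p;N)$ for $N\geq3$, and $\tD(1,p;N,N')$ for $N'\geq3$.
\end{lemma}

\begin{proof}
By Lemma \ref{prefix}, it suffices to take $p=2$ and to find witnesses with $x_1$ in the first member.

\emph{$\tB(1,2;1)$ and $\tC(1,2;2)$.} Applying $e\To x'_1$ to $F_0$ gives $F=(x_1x'_1)$, respectively $F=(x_1x'_1|e'm_1)$, and creates $[x'_1\to e]=[e'\to x_2]$. An element of $Z$ exchanging $X,X'$ fixes $F$ and yields $[x_1\to e]$. Exchanging $e,e'$ in type B, or bracketing with $e\To e'$ in type C, gives $[x_1\to e']$. We have a pair (\ref{pair}).

\emph{$\tC(1,2,q;\emptyset)$, $\tC(1,2;N)$ with $N\geq4$, $\tB(1,3;N)$ with $N\geq5$, and $\tD(1,2;N,N')$.} In the last three cases put $y_j=m_j$. Let $v=l_1$ in the last case and $v=x'_1$ otherwise. Apply $x_2\To v$ and then $e\To y_1$. We reach $F=(y_1x_1|v\,e|\cdots)$, or $F=(m_1x_1|x'_1|x'_2e|\cdots)$ in type B, and create $[v\to x_2]$ and $[y_1\to e]$. Both $e\To v$ and $x_1\To y_1$ lie in $\mathfrak p_F$. The brackets are $[e\to x_2]$ and $[x_1\to e]$.

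\emph{$\tB(1,3;3)$.} Here $F_0=(e\,x_1|x_2|x_3m_1)$. Applying $x_2\To x'_1$ creates $[x'_1\to x_2]$, which $e\To x'_1$ carries to $[e\to x_2]$. Then $e\To m_1$ leads to $F=(x_1x'_1|m_1|x'_2e)$. On the other hand, applying $x_2\To m_1$ and $e\To x'_1$ to $F_0$ gives $(x_1x'_1|m_1|x_2e)$ and creates $[x'_1\to e]$. Exchanging $X,X'$ shows that $[x_1\to e]\in\ft(F)$.

\emph{$\tD(1,1,2,2;\emptyset)$ and $\tB(1,1,2;N)$.} Put $y_j=m_j$ in type B. Apply $e\To x'_1$ and $f\To y_1$ to $F_0=(e\,f\,x_1|x_2y_1\cdots)$. We reach $(x'_1y_1x_1|e'f\cdots)$ and create $[e'\to x_2]$ and $[y_1\to f]$. Bracketing the latter with $x_1\To y_1$ and then with $f\To e'$ gives $[x_1\to e']$.
\end{proof}

\subsection{Families with $\mu=\emptyset$}

\begin{lemma}\label{s2}
In types C and D, the components $\K(2,1,3;\emptyset)$ and $\K(2,q;\emptyset)$, $q\geq4$, are singular.
\end{lemma}

\begin{proof}
\emph{$\K(2,1,3;\emptyset)$.} We write the flags of type D; in type C omit the last vector. Apply $e\To x'_1$ and $e'\To y'_1$ to $F_0=(x_1|x_2e\,y_1|y_2y'_1)$. We reach $(x_1|x'_1y'_1y_1|y_2e')$ and create $[e'\to x_2]$ and $[y'_1\to e']$. Now apply $x_1\To y_1$ to reach $(y_1|x'_1y'_1x_1|y_2e')$. The element $[e'\to x_2]$ is kept, because its bracket $[e'\to y_2]$ preserves the flag. The bracket of $[y'_1\to e']$ with $x_1\To y'_1$ is $[x_1\to e']$.

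\emph{$\tC(2,q;\emptyset)$.} Applying $x_2\To y'_1$ to $F_0=(x_1|x_2y_1|y_2|\cdots|y_{q-1})$ creates $[y'_1\to x_2]$. Then $x_1\To y_1$ carries it to $[y'_1\to y_2]$ and creates $[y_1\to x_1]$. Finally $y_{q-2}\To y'_1$ leads to
\[F=(y_1|x_1y'_1|y_2|\cdots|y_{q-2}|y'_2).\]
This last step keeps $[y'_1\to y_2]$, whose iterated brackets preserve the preceding flag since $q-2\geq2$. The bracket of $[y_1\to x_1]$ with $x_1\To y'_1$ is $[y_1\to y'_1]$.

\emph{$\tD(2,q;\emptyset)$.} Applying $x_1\To y'_1$ to $F_0=(x_1|x_2y_1|y_2|\cdots|y_{q-2}|y_{q-1}y'_1)$ gives
\[F=(y'_1|y'_2y_1|y_2|\cdots|y_{q-2}|x_1x'_1).\]
The tangent vector of this curve at $F$ is $\xi=[y'_1\to x_1]+[y'_2\to x_2]$. Its bracket with $y_{q-3}\To y'_1$ is $\xi'=[y_{q-3}\to x_1]+[y_{q-2}\to x_2]$. Its bracket with $[x_2\to x_1]\in\mathfrak z$ is $[y'_2\to x_1]$. Exchanging $X,X'$ turns the latter into $\eta=[x_2\to y_{q-1}]$. The first term of $\xi'$ commutes with $\eta$, so $\Omega(\xi',\eta)\neq0$.
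\end{proof}

\subsection{Families with $\mu=(N)$}

\begin{lemma}\label{s3}
The component $\tB(3,2;N)$ is singular for $N\geq5$. In types B and C, $\K(4;N)$ is singular for $N\geq6$.
\end{lemma}

\begin{proof}
Let $\varphi=(x_1\To m_1)$. The nonzero iterated brackets of $[m_2\to x_2]$ with $\varphi$ are a diagonal element and $[x_2\to m_2]$. So for a coordinate flag $F$,
\begin{equation}\label{keep}
[m_2\to x_2]\in\mathfrak p_F\ \text{ and }\ [x_2\to m_2]\in\ft(F)\quad\text{imply}\quad[m_2\to x_2]\in\ft(F^\varphi).
\end{equation}

\emph{$\tB(3,2;N)$.} Applying $y_2\To x'_1$ to $F_0=(x_1|x_2|x_3y_1|y_2m_1|m_2|\cdots)$ creates $[y'_1\to x_3]$. Then $x_2\To m_1$ carries it to $[y'_1\to m_2]$, creates $[m_1\to x_2]$, and leads to
\[F_1=(x_1|m_1|y_1y'_1|x'_1x_2|m_2|\cdots).\]
Exchanging $Y,Y'$ gives $[y_1\to m_2]\in\ft(F_1)$. Let $\chi=(x_2\To y_1)$. Applying $\varphi$ and $\chi$ in either order gives $(m_1|x_1|x'_1y_1|y'_1m_2|x_2|\cdots)$. If $\varphi$ comes first, it carries $[m_1\to x_2]$ to $[x_1\to m_2]$, which commutes with $\chi$. If $\chi$ comes first, it carries $[y_1\to m_2]$ to $[x_2\to m_2]$, and (\ref{keep}) yields $[m_2\to x_2]$.

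\emph{$\tC(4;N)$.} Applying $x_2\To x'_1$ and $x'_2\To x_1$ to $F_0$ gives $(x_1|x'_1|x'_2|x_2m_1|m_2|\cdots)$ and creates $[x_2\to x'_3]$. Then $x'_2\To m_1$ creates $[m_1\to x'_2]$. It carries $[x_2\to x'_3]$ to $[x_2\to m_2]$, since the next bracket $[m_{N-1}\to m_2]$ preserves the flag. Now $\varphi$ leads to
\[F=(m_1|x'_1|x_1|m_2x'_2|x_2|m_3|\cdots).\]
It carries $[m_1\to x'_2]$ to $[x_1\to x'_2]$, and (\ref{keep}) gives $[m_2\to x_2]$. Modulo $\mathfrak p_F$, the bracket of $[x_1\to x'_2]$ with $x'_1\To m_1$ is $[x_1\to m_2]$.

\emph{$\tB(4;N)$.} The open orbit contains the flags obtained from $F_0$ on replacing the generator $x_4$ by $x_4+c_1x'_2+c_2m_3+c_3m_2$. Take $(c_1,c_2,c_3)=(ts,s,s^3)$ or $(s,s^2,s^3/t)$ with $t\neq0$, and let $s\to\infty$. The limits are the curves
\[\exp(t[m_3\to x'_2])\,(x_1|m_1|x_2|x'_1m_2|m_3|x'_2|\cdots),\]
\[\exp(-t[x'_1\to m_3])\,(x_1|m_1|m_2|x'_1x_2|m_3|x'_2|\cdots).\]
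Applying $\varphi$ to either coordinate flag gives $(m_1|x_1|m_2|x'_1x_2|m_3|x'_2|\cdots)$. The element $[m_3\to x'_2]$ commutes with $\varphi$, because $x'_2=x_3^*$. The iterated brackets of $[x'_1\to m_3]$ with $\varphi$ kill all members of the second flag. So both elements are kept, and they form a pair (\ref{pair}).
\end{proof}

\subsection{Families where $\mu$ has several parts}

\begin{lemma}\label{s4}
The components $\tD(2;N,1)$ and $\tC(2;N,N')$ are singular. So are $\tB(2;N,N',N'')$, $\tD(2,1;N,N')$ and $\tD(3;N,N')$ when all parts of $\mu$ are at least $3$.
\end{lemma}

\begin{proof}
In $F_0$, the vector $l_1$ enters no earlier than $m_2$, and $k_1$ no earlier than $l_2$. Again let $\varphi=(x_1\To m_1)$.

\emph{$\tD(2;N,1)$.} Applying $x_2\To l_1$ gives $(x_1|x'_1m_1|\cdots)$ and creates $[x'_1\to l_1]=[l_1\to x_2]$. Its iterated brackets with $\varphi$ preserve this flag, so it is kept at $(m_1|x_1x'_1|\cdots)$. Exchanging $X,X'$ gives $[x_1\to l_1]$.

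\emph{$\tC(2;N,2)$.} Applying $x_2\To x'_1$ creates $[x'_1\to x_2]$. Then $\varphi$ leads to $(m_1|x_1x'_1|\cdots)$ and creates $[m_1\to x_1]$. It carries $[x'_1\to x_2]$ to $[x'_1\to m_2]$, the next bracket being $[m_{N-1}\to m_2]$. As there are three blocks of size $2$, an element of $Z$ exchanges $X,X'$ and gives $[x_1\to m_2]$.

\emph{$\tC(2;N,N')$ with $N'\geq4$, $\tB(2;N,N',N'')$ and $\tD(2,1;N,N')$.} Applying $x_2\To l_1$ creates $[l_1\to x_2]$. Then $\varphi$ carries it to $[l_1\to m_2]$ and creates $[m_1\to x_1]$. Next apply $x_2\To x'_1$, $x_2\To k_1$ or $e\To x'_1$, respectively. In the resulting flag, $x_1$ and $l_1$ enter together, and $x_2$ does not precede $l_2$. So we may bracket with $x_1\To l_1$, which gives $[m_1\to l_1]$.

\emph{$\tD(3;N,N')$.} Apply $x_2\To x'_1$, $x'_2\To l_1$ and $\varphi$. We reach $(m_1|x'_1|x_1l_1|\cdots)$, with $x'_2$ in the original place of $l_1$, and create $[l_1\to x'_2]$ and $[m_1\to x_1]$. Their brackets with $x'_1\To m_1$ and $x_1\To l_1$, respectively, are $[l_1\to m_2]$ and $[m_1\to l_1]$.
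\end{proof}

\subsection{Proof of the singularity statements}

Let $(\pi;\mu)$ not be listed as smooth. We reduce it to a singular case by Lemma \ref{her}, using parts (a) and (c) freely. Call a term $\pi_i$ \emph{large} if $i\geq2$ and $\pi_i\geq2$. Rows refer to the table in Theorem \ref{th1}.

\emph{Rows 1, 4, 5.} If there is a large term $p$, we reach $\tB(1,p;1)$ or $\tC(1,p;N)$, using Lemma \ref{her}(b) in row 5. Otherwise we are in row 4 and reach $\tC(4;N)$ with $N\geq6$.

\emph{Row 3.} Two large terms give $\tC(1,p,q;\emptyset)$. Otherwise $\pi=(p,1^a,q,1^b)$ with $p\geq2$, and either $q\geq4$, or $q=3$ and $a\geq1$. Lemma \ref{s2} applies.

\emph{Row 2.} With no large term we reach $\tB(4;N)$, $N\geq7$. A large term $p\geq3$ gives $\tB(1,p;N)$, and a term $\pi_i=2$ with $i\geq3$ gives $\tB(1,1,2;N)$. There remains $\pi=(p,2,1^a)$. If $a\geq1$, deleting $N$ leads to a singular case of row 5. If $a=0$, we reach $\tB(3,2;N)$ with $N\geq5$.

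\emph{Row 6.} If $\pi_r$ is the only large term, Lemma \ref{s2} applies as in row 3. Suppose that $\pi_i$ is large for some $i\leq r-2$. If $\pi_{i+1}=1$ we reach a singular case of row 5, and otherwise $\pi\geq(1,2,2,1)$ and Theorem A applies by Lemma \ref{her}(d). Finally let $p=\pi_{r-1}$ be large. If $\pi_r\geq3$, Theorem A applies to $(\pi_1,\dots,\pi_{r-1},\pi_r-1,1)$. If $\pi_r=2$ and $r\geq4$, we reach $\tD(1,1,p,2;\emptyset)$. If $\pi_r=2$ and $r=3$, then $\pi\geq(2,3,2)$ and Theorem A applies.

\emph{Row 7 and Theorem \ref{th2}.} Some term of $\pi$ is at least $2$, so we reach $\K(2;\mu)$. By Lemma \ref{s4} this is singular, unless $G$ is orthogonal and $\mu=(N,N')$ with $N'\geq3$. In that case $\pi\neq(2)$, and $\pi$ reduces to $(2,1)$, $(3)$ or $(1,p)$ with $p\geq2$. Lemmas \ref{s1} and \ref{s4} apply. \qed

\section{Smooth Bala--Carter components}\label{smooth}

By Lemma \ref{open}, $\K$ is smooth as soon as $F_0$ lies in a smooth, closed, $Z$-stable subvariety of $\PP_u$. We also use two standard facts. First, a nonempty singular locus contains a point fixed by a Borel subgroup of $Z$. Second:
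\begin{itemize}
\item[$(*)$] Let $\mathcal E$ be a vector bundle on a smooth variety, and let $s$ be a section of $\mathcal E^*$, possibly twisted by a line bundle, that is transversal to the zero section. Then the variety of lines in fibers of $\mathcal E$ on which $s$ vanishes is smooth. So is the variety of such hyperplanes, which is the blow-up of the zero locus of $s$.
\end{itemize}

\subsection{Components with a global description}

\begin{lemma}\label{m1}
The components $\K(1^a;\mu)$, $\tC(1^a,p,1^b;\emptyset)$, $\tD(1^a,p;\emptyset)$ and $\tD(1,p,2;\emptyset)$ are smooth.
\end{lemma}

\begin{proof}
For $\K(1^a;\mu)$, let $S_1\subset\dots\subset S_d$ be the distinct spaces $M_{\geq j}\cap\ker u$, for $j$ a positive weight, so that $\dim S_i=i$. Consider the isotropic chains $U_1\subset\dots\subset U_d\subset\ker u$ with $S_i\subset U_i$ and $\dim U_i=a+i$. Choosing $U_d,U_{d-1},\dots$ in turn shows that they form a tower of projective bundles over an isotropic Grassmannian. The spaces $U_i+M_{\geq j}$, where $M_{\geq j}\cap\ker u=S_i$, embed this tower in $\PP_u$ as a $Z$-stable subvariety through $F_0$.

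By Lemmas \ref{her}(a) and \ref{long}, it remains to treat $\tD(1^a,2;\emptyset)$ and $\tD(1,2,2;\emptyset)$. For the first, $\Kb$ is one family of Lagrangians containing $\im u$.

For the second, $\Lambda=\sq e+\im u$ is a $Z$-stable Lagrangian. The map $u$ induces a skew map $\varpi:\Lambda^*=V/\Lambda\to\Lambda$ of rank $4$, a general element of $\bigwedge^2\Lambda$. For a hyperplane $\ker\theta\subset\Lambda$, the other Lagrangian $V_5$ through it satisfies $uV_5=\mathbb C\varpi(\theta)$. So the flags $V_2\subset\ker\theta$ with $\varpi(\theta)\in V_2$ form a $Z$-stable subvariety of $\PP_u$ through $F_0$. When $\varpi$ varies, these varieties form a vector bundle over a flag variety of $\Lambda$. The general one is therefore smooth.
\end{proof}

\begin{lemma}\label{m2}
The components $\tD(2,3;\emptyset)$ and $\tC(2,3,1^b;\emptyset)$ are smooth.
\end{lemma}

\begin{proof}
In type D, $Z$ fixes $\sq{y_1}$. The map $u'$ induced on $y_1^\perp/\sq{y_1}$ has type $(2,2,2,2)$, and its image $L$ carries the symplectic form $(u'v,u'w)\mapsto(v,u'w)$. Take a plane $P$ with $y_1\in P\subset\ker u$. Let $\ell\subset L$ be its image and let $\ell^\circ\subset L$ be the symplectic orthogonal of $\ell$. Let $V_5/\sq{y_1}$ be the Lagrangian through $\ell^\circ$ other than $L$. Then $uV_5+\sq{y_1}=P$, so $V_5$ determines $P$.

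On the smooth variety of pairs $V_1\subset P$, consider $u:V_5/P\to P/V_1$. It is nonzero if $V_1=\sq{y_1}$. Elsewhere its restriction to $\ell^\circ/\ell$ vanishes only for $\ell=\sq{y'_1}$, and transversally. For that $\ell$ the remaining component has a simple zero in $V_1$. By $(*)$, the flags with $P\subset V_3\subset V_5$ and $uV_3\subset V_1$ form a smooth variety. It is $Z$-stable and contains $F_0$.

In type C, the form $(uv,uw)\mapsto(v,uw)$ on the six-dimensional space $\im u$ is symmetric, and $Q=\sq{x_1,y_1,y'_1}$ is a $Z$-stable Lagrangian for it. For a plane $P\subset Q$, let $P^+$ be the other Lagrangian through $P$. The planes $P\neq\im u^2$ form one orbit, and $\sq{x_1,y_1}^+=\sq{x_1,y_1,y_2}$. Hence $uP^+=P\cap\im u^2$ on this orbit. By continuity, $P^+$ is always isotropic in $V$ and satisfies $uP^+\subset P$.

On the smooth variety of triples $(P,V_1,V_4)$ with $V_1\subset P$ and $P^+\subset V_4\subset u^{-1}P$, consider $u:V_4/P\to P/V_1$. Its restriction to $P^+/P$ vanishes simply along the smooth divisor $V_1\subset\im u^2$. There the remaining component is given by a nonzero linear form on $u^{-1}P/P^+$. By $(*)$, adding $V_3$ with $P\subset V_3\subset V_4$ and $uV_3\subset V_1$ gives a smooth variety.

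Forgetting $P$ is a closed immersion into $\PP_u$. Indeed, $V_4\cap\im u$ has dimension at most $4$, so it contains only one Lagrangian of the family of $P^+$, even to first order. The image is $Z$-stable and contains $F_0$.
\end{proof}

\subsection{The components $\K(p,1^a;N)$}

The next lemma resembles the exotic smoothness of some twisted affine Schubert varieties \cite{HR}.

\begin{lemma}\label{m3}
The component $\K(k,1^a;k+1)$ is smooth for $k=2,3,4$.
\end{lemma}

\begin{proof}
For $k=2,3,4$, the dimension of $\mathcal B_u$ is $a^2+2a+3$, $a^2+3a+5$, $a^2+2a+6$, respectively. Subtracting $\binom{a+2}2$, we find that $\dim\Kb$ is
\[\tbinom{a+1}2+2,\qquad\tbinom{a+2}2+3,\qquad\tbinom{a+1}2+5 .\]
Let $(H,\omega)$ be a symplectic plane with basis $x,x'$. For $v\in H$, write $v_j$ for the corresponding vector of $H_j=\sq{x_j,x'_j}$. Normalize the form by $(v_i,w_{k+1-i})=(-1)^i\omega(v,w)$ and $(m_i,m_{k+2-i})=(-1)^i$. Put $O=\sq{m_1}\oplus H_1$, and let $A$ be the sum of the $X^{(i)}$ of size $1$. On $\Kb$ we have $V_1\subset O$.

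\smallskip\emph{The case $k=2$.} The flags are $V_1\subset V_n$, with $m_1\in V_n$. At a point fixed by a Borel subgroup containing the torus that scales the blocks, $V_n$ is spanned by basis vectors. It contains neither $x_2$ nor $x'_2$, since the nilradical of $\mathfrak z$ sends each to the nonisotropic vector $m_2$. So $V_n=O\oplus A_0$ with $A_0$ Lagrangian in $A\oplus A'$.

Nearby, let $V_1=\sq y$, and let $y^+\in\sq{m_2}\oplus H_2$ satisfy $uy^+=y$. Then
\[V_n=\{z+\eta(z)y^++\beta(z):z\in O\oplus A_0\},\]
where $\eta$ is a linear form with $\eta(m_1)=0$ and $\beta$ takes values in a Lagrangian opposite to $A_0$. Isotropy determines $\beta$ from $\eta\otimes y$ up to a skew form on $A_0$. It also imposes $\eta(z)\bigl(2(z,y^+)+\eta(z)(y^+,y^+)\bigr)=0$ for $z\in H_1$. Hence one of the following holds:
\[\text{(I)}\ \ \eta|_O=0;\qquad\qquad\text{(II)}\ \ y=m_1+w_1\ \text{ and }\ \eta(v_1)=2\omega(v,w)\ \text{ for }v\in H .\]
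Each case defines a smooth irreducible variety of dimension $\dim\Kb$, with coordinates $\sq y$, $\eta|_{A_0}$ and the skew form. In this chart the irreducible variety $\Kb$ equals one of them.

\smallskip\emph{A change of frame for $k=3,4$.} For $w\in H$, define $\gamma_w\in\mathfrak g$ by $m_j\mapsto w_j$ and $v_j\mapsto\omega(v,w)m_{j+1}$ for $j\leq k$, and by zero on the other basis vectors. Then $g_w=\exp\gamma_w$ satisfies
\[g_wm_j=m_j+w_j\quad(j\leq k),\qquad g_wv_j=v_j+\omega(v,w)(m_{j+1}+\tfrac12w_{j+1})\quad(j<k).\]
So $g_w^{-1}ug_w$ agrees with $u$ on the basis vectors of $O^\perp$ outside $O$. It maps $O$ into the line $\ell_w=\sq{m_1-\frac12w_1}$, which it kills. Therefore $g_w$ sends a flag of $\PP_u$ with $V_1=\ell_w$ and $O\subset V_{n-1}$ to a flag of $\PP_u$ with first member $\ell_{-w}$.

We shall construct a smooth irreducible projective variety $\mathcal Y$, of dimension $\dim\Kb-1$, of flags $V_2\subset\dots\subset V_n$ with $V_2\subset O\subset V_{n-1}$. These flags lie in $\PP_u$ once any line $V_1\subset V_2$ is added. Moreover $\mathcal Y$ contains the flag with
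\[V_2=\sq{m_1-x_1,x'_1},\quad V_{n-1}=O+\sq{x'_2,\dots,x'_{k-1}}+A,\quad V_n=V_{n-1}+\sq{m_2},\]
and $V_3=V_2+\sq{x'_2}$ if $k=4$. With $V_1=\ell_{2x}$, the element $g_{2x}$ sends this flag to $\exp(x_1\To m_1)F_0$.

Granting this, the flags $g_w(\ell_w,F)$, with $F\in\mathcal Y$ and $\ell_w\subset V_2$, form a smooth irreducible closed subvariety of $\PP_u\cap\{V_1\subset O,\ V_1\not\subset H_1\}$. It has dimension $\dim\Kb$ and meets the open orbit. So it is the open part $V_1\not\subset H_1$ of $\Kb$, which meets every $Z$-orbit.

\smallskip\emph{The case $k=3$.} Take any plane $V_2\subset O$, any Lagrangian $V_n\supset O+\sq{m_2}$, and a hyperplane $V_{n-1}\supset O$ of $V_n$ with $uV_{n-1}\subset V_2$. The section $u:V_n/O\to O/V_2$ vanishes on $m_2$ along the line $m_1\in V_2$. There it is the restriction of a nonzero linear form to a variable Lagrangian of $H_2\oplus A\oplus A'$. So it is transversal, and $(*)$ gives $\mathcal Y$.

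\smallskip\emph{The case $k=4$.} The space $O^\perp/O$ carries the data of the case $k=2$. Let $(P/O,V_n/O)$ run over the corresponding variety $\Kb{}'$. Choose $uP\subset V_2\subset O$ and $V_2\subset V_3\subset P$, and let $V_{n-1}=V_n\cap u^{-1}V_3$ where this is a hyperplane. Let $\mathcal Y$ be the closure of the set of flags so obtained. It is irreducible and $Z$-stable, of dimension $\dim\Kb{}'+2$.

The fixed point argument above, with indices shifted by one, shows that it suffices to examine points where $V_n/O$ is the center of a chart (I) or (II). There $\eta=0$. Write $P=O+\sq y$, $V_2=\ker\nu$ with $\nu\in O^*$, and $V_3=V_2+\sq{\sigma o+sy}$ with $\nu(o)=1$. Let $\psi$ be $\nu\circ u$ on $\sq{m_2}\oplus H_2$ and zero on $A_0$. Then $\psi\neq0$, $\psi(y)=0$, and
\[V_{n-1}=\ker(\sigma\eta-s\psi).\]
Near a point with $s\neq0$, this form does not vanish and $V_3$ determines $P$. So $\mathcal Y$ is locally a tower of two $\mathbb P^1$-bundles over $\Kb{}'$.

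Near $s=0$, put $\sigma=1$. In chart (I) the flag is equivalent to the data of $\nu$, the skew form, the point $[s:\eta]\in\mathbb P^a$ and the tensor $y\otimes(s,\eta)$ with $y\in\sq{m_2}\oplus H_2$, $\psi(y)=0$. These data form a vector bundle over a smooth variety. In chart (II), $V_n$ determines $P$. The components of $\eta-s\psi$ on $V_n/P\cong H_2\oplus A_0$ are independent coordinates, since $w$ and $\eta|_{A_0}$ are. So $(*)$ applies.
\end{proof}

\begin{lemma}\label{m4}
In types B and C, the component $\K(3,1^a;N)$ is smooth for $N\geq6$.
\end{lemma}

\begin{proof}
We may assume $a\geq1$. Let $E=M^\perp$, so that $\ker u^3=E\oplus M_3$. A flag in the open orbit has the form
\[u^2\Gamma\subset u\Gamma\subset\Gamma+M_1\subset\Gamma+M_2\subset\Lambda\oplus M_3\subset\cdots,\]
where $\Lambda\subset E$ is Lagrangian and $\Gamma=\{z+\sum_{j=1}^3\theta(u^{j-1}z)m_j:z\in\Lambda\}$, with $\theta\in\Lambda^*$ arbitrary.

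In type B, $\Lambda$ contains $x_1$. In type C, $\Lambda$ contains a unique $SL_2$-translate of $\sq{x_1,x_2}$, even to first order. So $\Kb$ is a homogeneous bundle over $\mathbb P^1$, and we restrict to the fiber where $x_1,x_2\in\Lambda$. Put $L=\sq{x_2,x'_1}$ in type B and $L=\sq{x_2}$ in type C. By Lemma \ref{open}, $\Lambda$ runs over a dense subset of the irreducible variety of Lagrangians (of one family) with $x_1\in\Lambda$ and $\Lambda\cap L\neq0$.

Moving the flag by $Z$, we may assume $V_1=\sq{m_1+\epsilon x_1}$, so that $\theta(x_1)=1/\epsilon$ generically. We compute the closure near each $\Lambda$, using a local frame of $\Lambda$.

\smallskip\emph{Near a point with $u\Lambda\not\subset\sq{x_1}$.} The variety of the $\Lambda$ is smooth there. Choose a frame $x_1,v,y,e_1,\dots,e_a$ with $uy=v$, $uv=\kappa x_1$ and $ue_i=c_ix_1$. In type C, $\kappa$ is a unit. In type B, $\kappa=0$ is the smooth divisor $x'_1\in\Lambda$, and on it the $c_i$ are independent coordinates. With $b=\theta(v)$, a general flag has
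\begin{align*}
V_2&=V_1+\sq{\epsilon v+\kappa m_2-\epsilon^2b\,x_1},\\
V_{a+4}&=\sq{x_1,\ m_1,\ \epsilon v+\kappa m_2,\ \epsilon e_i+c_im_2,\ \epsilon y+\kappa m_3+\epsilon b\,m_2},\\
V_{a+5}&=\sq{x_1,\ m_1,\ v,\ m_2,\ e_i,\ \epsilon y+\kappa m_3}.
\end{align*}
The space $V_{a+5}$ records $[\epsilon:\kappa]$, that is, a point of the blow-up of $\epsilon=\kappa=0$. Let $t$ be a local equation of its exceptional divisor, and put $\rho=\epsilon^2b/t$. Then $V_2$ records the free parameter $[1:\rho]\in\mathbb P^1$, and the hyperplane $V_{a+4}\subset V_{a+5}$ records $[t:c_1:\dots:c_a:\rho]$. So the closure is the blow-up of the smooth locus $t=c_1=\dots=c_a=\rho=0$ in a smooth variety.

\smallskip\emph{Near a point with $u\Lambda\subset\sq{x_1}$.} Here $\Lambda=\sq{x_1}\oplus L\oplus A_0$ with $A_0\subset\ker u$. We write nearby Lagrangians as graphs over this one and keep the same names for the frame. Then $ux_2=x_1$, $ux'_1=0$ in type B, and $uz=\eta(z)v$ for $z\in A_0$, where $\eta\in A_0^*$ and $v=\lambda_1x_2+\lambda_2x'_1$. In type C we set $\lambda_2=0$ and omit $x'_1$ and $z_2$ below. The variety of the $\Lambda$ is locally the product of an affine space and the cone of tensors $v\otimes\eta$.

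Put $(z_1,z_2,z_3)=(\lambda_1/\epsilon,\lambda_2,-\epsilon\theta(v))$. A general flag has
\begin{align*}
V_2&=V_1+\sq{z_1(m_2+\epsilon x_2)+z_2x'_1+z_3x_1},\\
V_{a+4}&=\sq{x_1,m_1,x'_1,m_2+\epsilon x_2}+\{z+\eta(z)(z_1m_3+z_3x_2):z\in A_0\},\\
V_{a+5}&=\sq{x_1,m_1,x'_1,x_2,m_2}+\{z+\eta(z)z_1m_3:z\in A_0\}.
\end{align*}
Up to the affine factor, we must therefore study the closure of the points
\[\bigl(\epsilon,\ \epsilon z_1\eta,\ z_2\eta,\ [z_1:z_2:z_3],\ [1:z_1\eta],\ [1:z_1\eta:z_3\eta]\bigr).\]
Where the first coordinate of the last factor is nonzero, the closure is parametrized by $\epsilon$, $[z_1:z_2:z_3]$ and $(z_1,z_2,z_3)\otimes\eta$. It is a vector bundle over a smooth variety. Near any other point $[\eta]$ is regular, and we normalize one coordinate of $\eta$ to be $1$. Then $[\eta]$, together with one of
\[(\epsilon z_1,z_2,1/z_1,z_3/z_1),\qquad(\epsilon z_1,z_2,1/z_1,z_1/z_3),\qquad(\epsilon,z_2,z_1,1/z_3),\]
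is a system of coordinates on the closure. These charts cover the remaining points.
\end{proof}

\subsection{Two further families}

\begin{lemma}\label{m5}
The component $\tB(2,2;N)$ is smooth for $N\geq3$.
\end{lemma}

\begin{proof}
\emph{The case $N=3$.} We use a pair of shared orbits, in the spirit of \cite{BK}. Let $\hat u\in\mathfrak{so}_{12}$ be the element attached to $\tD(2,2,2;\emptyset)$. This component is smooth by Lemmas \ref{her} and \ref{m1}. The centralizer of $\hat u$ is connected, so the closure $\mathcal V$ of its Borel orbit in $SO_{12}\cdot\hat u$ has the same inverse image in $SO_{12}$ as the component. Hence $\mathcal V$ is smooth.

The projection $\mathfrak{so}_{12}\to\mathfrak{so}_{11}$ sends $\hat u$ to $u$. Both nilpotent orbits have dimension $30$, so by Lemma \ref{open} both Borel orbits have dimension $15$. It follows that $G\cdot\hat u$ is open in $SO_{12}\cdot\hat u$, that $Z$ is the connected stabilizer of $\hat u$ in $G$, and that $B\cdot\hat u$ is dense in $\mathcal V$. The inverse image of $\mathcal V$ under $g\mapsto g^{-1}\cdot\hat u$ is thus smooth, and $\overline{ZB}$ is one of its connected components. So $\K$ is smooth.

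\smallskip\emph{The case $N\geq5$.} The flags are $V_1\subset V_3\subset V_5\subset\Lambda\oplus M_2\subset\cdots$, with $\Lambda$ Lagrangian in $E=M^\perp$. Let $L=uE$, with its symplectic form $\omega$. A Borel-fixed flag has $V_1=M_1$ and $\Lambda=L$. Indeed, $\Lambda$ is a coordinate subspace, and if it contained $x_2$, say, it would be $\sq{x_1,x_2,y_1,y'_1}$, which lies in the wrong family.

Identify a nearby $\Lambda$ with $L$ by projection. It is determined by $u|_\Lambda\in\bigwedge^2L$, where $w\wedge w'$ acts by $z\mapsto\omega(z,w')w-\omega(z,w)w'$. A general flag comes from a graph over $\Lambda$, as in Lemma \ref{m4}. It has $u|_\Lambda=w\wedge w'$ and
\begin{gather*}
V_1=\sq{m_1+w},\qquad V_3=V_1+\{z+\omega(z,w')m_2:z\in U\},\\
V_5=M_1+\{z+\omega(z,w')m_2:z\in L\},
\end{gather*}
where $U\subset L$ is a plane with $w'\in U$ and $\omega(w,U)=0$. The space $V_5$ records $[1:w']\in\mathbb P^4$. Where $w'$ is finite, the closure is the variety of triples $(U,w,w')$, a vector bundle of dimension $8$ over a Grassmannian.

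Near infinity write $w'=y/\sigma$, with $y$ in an affine hyperplane of $L$ not containing $0$. Write $w=\sigma\bar w+cy$, with $\bar w$ in a complement of $y$ in its $\omega$-orthogonal. Then $u|_\Lambda=\bar w\wedge y$, and the triple $(V_1,V_5,\Lambda)$ is equivalent to the seven coordinates $(\sigma,y,\bar w,c)$. The quotient $V_3/(V_1+\sq y)$ is a line in the three-dimensional space
\[\{z+\tau m_2:z\in L/\sq y,\ \sigma\tau=\omega(z,y)\}.\]
After division by $\sigma$, the condition $\omega(z,w)=0$ reads $\omega(z,\bar w)+c\tau=0$. For each line this is a nonzero linear equation in $(\bar w,c)$. It defines a smooth irreducible variety of dimension $8$, which is therefore the closure.
\end{proof}

\begin{lemma}\label{m6}
The component $\tD(2;N,N')$ is smooth for $N'\geq3$.
\end{lemma}

\begin{proof}
Let $W_1\subset W_3\subset\cdots$ run over the smooth surface $\Kb{}'$ attached to $\tB(2;N')$, in the orthogonal of the longest block. Let $\eta:W_3/W_1\to W_1$ be induced by $u$. If $N'\geq5$, then $W_1=\sq{\sigma v_1+\tau l_1}$ and $W_3=\sq{v_1,l_1,\sigma v_2+\tau l_2}$ with $0\neq v\in H$, so $\eta$ never vanishes. If $N'=3$, chart (II) of Lemma \ref{m3} shows that $\eta$ has a single zero, which is transversal. In both cases $W_3$ determines $W_1$.

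If $N=N'+2$, put $W=W_3$. Otherwise let $W$ run over the planes between $W_1$ and $W_3$. In either case $\eta|_W$ is transversal. Consider the flags
\[V_1\subset V_3\subset W\oplus M_2\subset\cdots,\qquad V_1\subset W_1\oplus M_1\subset V_3,\quad uV_3\subset V_1,\]
whose later members are the sums of $W,W_3,\dots$ with the appropriate $M_j$, as in $F_0$. They lie in $\PP_u$. The section $u:(W\oplus M_2)/(W_1\oplus M_1)\to(W_1\oplus M_1)/V_1$ vanishes on $m_2$ simply along $V_1=M_1$, where it reduces to $\eta|_W$. By $(*)$, these flags form a smooth variety through $F_0$ of dimension $4=\dim\Kb$.
\end{proof}

\subsection{Proof of the smoothness statements}

Lemmas \ref{m1} and \ref{m6} cover Theorem \ref{th2}, row 7 of Theorem \ref{th1}, and the case where $\pi$ is empty. In the other rows, the converse in Lemma \ref{her} lets us lower $\pi_1\geq2$ as long as it is the largest block size.

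Rows 1 and 5 then reduce to $u=0$. Rows 3 and 6 reduce to Lemmas \ref{m1} and \ref{m2}. In rows 2 and 4 we reach $(p,1^a;N)$ with $p\leq N-1\leq4$, or $(p,1^a;N)$ with $p\leq3$ and $N\geq6$, or $\tB(p,2;N)$ with $p\leq2$. By Lemma \ref{her}(c), these are smooth by Lemmas \ref{m1} and \ref{m3}, Lemma \ref{m4}, and Lemma \ref{m5}, respectively. This completes the proofs of Theorems \ref{th1} and \ref{th2}. \qed

\end{document}
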